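\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{RULE}{Reduction Rule}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\newcommand{\LRWD}{\textsc{LRW1-Vertex Deletion}}
\newcommand{\NO}{\textsc{No}}

\begin{document}
\title{A simple FPT algorithm and a smaller kernel for\\ Linear Rankwidth-$1$ Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Linear Rankwidth-$1$ Vertex Deletion} problem asks whether an $n$-vertex, $m$-edge graph can be brought to linear rankwidth at most $1$ by deleting at most $k$ vertices. Kant\'e, Kim, Kwon, and Paul [\emph{Algorithmica}, 79(1):66--95, 2017] gave algorithms with running times $8^k\cdot\cO(n^8)$ and $2^{\cO(k)}\cdot n^4$, and a kernel with $\cO(k^{33})$ vertices. Their proofs rest on a decomposition theorem for graphs without small obstructions.

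We give short proofs of these results, with better bounds. In place of the decomposition theorem we use one local fact: if a graph has no obstruction on at most seven vertices, then at most two neighbors of any vertex are centers of induced five-vertex paths. From it we derive a single algorithm with running time $\cO(7^k\cdot n(n+m))$ and a kernel with $\cO(k^7)$ vertices.
\end{abstract}

\section{Introduction}

A problem with input $x$ and parameter $k$ is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $f(k)\cdot\abs{x}^{\cO(1)}$, and the running time is \emph{single-exponential} if $f(k)=2^{\cO(k)}$. A \emph{kernelization} is a polynomial-time algorithm that replaces $(x,k)$ by an equivalent instance $(x',k')$, the \emph{kernel}, with $k'\le k$ and with size bounded in terms of $k$. For a vertex deletion problem, one hopes for a single-exponential algorithm and a kernel of polynomial size.

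Deletion to graphs of pathwidth at most $1$ is a model case. Philip, Raman, and Villanger~\cite{PRV} solved it in time $7^k\cdot n^{\cO(1)}$ by branching on small forbidden subgraphs until only pairwise disjoint cycles remain to be destroyed. They also gave a quartic kernel. Cygan, Pilipczuk, Pilipczuk, and Wojtaszczyk~\cite{CPPW} improved both results.

\subparagraph{Linear rankwidth.}
Rankwidth, due to Oum and Seymour~\cite{OS}, can be small on dense graphs, and linear rankwidth is its path-like version. Ganian~\cite{Ganian} described the graphs of linear rankwidth at most $1$, and Adler, Farley, and Proskurowski~\cite{AFP} found their minimal forbidden induced subgraphs, or \emph{obstructions}. These are the cycles of length at least $5$ and finitely many other graphs. The difficulty of the deletion problem thus lies in the long induced cycles.

Kant\'e, Kim, Kwon, and Paul~\cite{KKKP} overcame this difficulty. They showed that a connected graph with no obstruction on at most eight vertices is built from \emph{thread blocks} arranged along a path or a cycle, in the second case forming a \emph{necklace graph}. This gave an algorithm with running time $8^k\cdot\cO(n^8)$. They reached $2^{\cO(k)}\cdot n^4$ by combining Oum's approximation of rankwidth~\cite{Oum08} with dynamic programming over a cliquewidth expression. Their kernel has $\cO(k^{33})$ vertices. It computes thread blocks from a split decomposition, and then bounds in turn the size of a block, the number of blocks in a component, and the number of components. We know of no later simplification or improvement. For deletion to rankwidth at most $1$, considerably longer arguments give a single-exponential algorithm~\cite{EGK} and a polynomial kernel~\cite{KimKwon}.

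\subparagraph{Our contributions.}
We prove the two main theorems of~\cite{KKKP}, in stronger form, without decomposing the graph.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\textsc{Linear Rankwidth-$1$ Vertex Deletion} (\LRWD)\\
\textbf{Input :} A graph $G$ with $n$ vertices and $m$ edges, a positive integer $k$\\
\textbf{Parameter :} $k$\\
\textbf{Question :} Is there $X\subseteq V(G)$ with $\abs{X}\le k$ such that $G\setminus X$ has linear rankwidth at most $1$?}}

\begin{theorem}\label{thm:fpt}
There is an algorithm that solves \LRWD{} in time $\cO(7^k\cdot n(n+m))$, and outputs a suitable set $X$ when there is one.
\end{theorem}

\begin{theorem}\label{thm:kernel}
\LRWD{} admits a kernel with $\cO(k^{7})$ vertices.
\end{theorem}

Since $n(n+m)=\cO(n^3)$, Theorem~\ref{thm:fpt} implies both running times of~\cite{KKKP}. We take two facts from the literature, which are also used without proof in~\cite{KKKP}: the obstructions other than cycles have at most seven vertices, and linear rankwidth at most $1$ can be tested in linear time. Everything else is proved here, and we never need to know what the small obstructions look like.

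Call the middle vertex of an induced five-vertex path a \emph{center}. In Section~\ref{sec:centers} we show that, in the absence of small obstructions, every vertex has at most two neighbors that are centers. All vertices of a long induced cycle are centers, so two such cycles cannot meet. This gives the algorithm in Section~\ref{sec:fpt}. In Section~\ref{sec:kernel} we mark $\cO(k^7)$ vertices and delete all unmarked vertices except certain centers. The same degree bound then shows that only some paths remain to be shortened.

Several ingredients come from earlier work. The plan of treating small obstructions and long cycles separately, and of contracting long path-like parts, is that of~\cite{PRV,KKKP}. The two cases of our Lemma~\ref{lem:detour} have counterparts in~\cite{KKKP}, where they are checked against the list of obstructions. Preserving small obstructions by a sunflower argument follows Fomin, Saurabh, and Villanger~\cite{FSV}, as does~\cite{KKKP}. The set $S$ of Section~\ref{sec:kernel} comes from Buss's rule~\cite{BG} and a packing of the kind used by Abu-Khzam~\cite{AbuKhzam}; it resembles the redundant solutions of Agrawal, Misra, Saurabh, and Zehavi~\cite{AMSZ}. What is new is Theorem~\ref{thm:centers} and its use in place of the necklace structure.

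\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $G[X]$ for the subgraph induced by $X\subseteq V(G)$, and $G\setminus X$ for $G[V(G)\setminus X]$. We often identify an induced subgraph with its vertex set. The length of a path or cycle counts its edges. A vertex $c$ is a \emph{center} of $G$ if $G$ has an induced path $abcde$. A center of an induced subgraph of $G$ is also a center of $G$.

\subsection*{Linear rankwidth and obstructions}

A \emph{cut} of a linear ordering $<$ of $V(G)$ is a partition $(A,B)$ of $V(G)$ in which $A$ is an initial segment. Its \emph{rank} is the rank, over the binary field, of the submatrix of the adjacency matrix with rows $A$ and columns $B$. The \emph{width} of $<$ is the largest rank of a cut, and the \emph{linear rankwidth} of $G$ is the least width of an ordering. It does not increase when vertices are deleted, it is the maximum over the components, and it is at most $1$ for paths. Over the binary field, a matrix has rank at most $1$ exactly when all its nonzero rows are equal.

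An \emph{obstruction} is a graph of linear rankwidth at least $2$ all of whose proper induced subgraphs have linear rankwidth at most $1$. Obstructions are connected. An obstruction \emph{in} $G$ is an induced subgraph of $G$ that is an obstruction. So $G\setminus X$ has linear rankwidth at most $1$ if and only if $X$ meets every obstruction in $G$, and we then call $X$ a \emph{deletion set}.

\begin{theorem}[Adler, Farley, and Proskurowski~\cite{AFP}; see also~\cite{KanteKwon}]\label{thm:obs}
The obstructions on more than seven vertices are exactly the cycles of length at least $8$. A cycle is an obstruction if and only if its length is at least $5$.
\end{theorem}

\begin{theorem}[Bui-Xuan, Kant\'e, and Limouzy~\cite{BKL}; Kant\'e and Kwon~\cite{KanteKwon}]\label{thm:test}
Whether a graph with $n$ vertices and $m$ edges has linear rankwidth at most $1$ can be decided in time $\cO(n+m)$.
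\end{theorem}

An obstruction is \emph{small} if it has at most seven vertices, and a \emph{long hole} is an induced cycle of length at least $8$. Every obstruction in $G$ is of one of these two kinds. A graph is \emph{clean} if it contains no small obstruction. Equivalently, each of its induced subgraphs on at most seven vertices has an ordering of width at most $1$.

\section{Centers of induced paths}\label{sec:centers}

Both of our results rest on the following theorem.

\begin{theorem}\label{thm:centers}
In a clean graph, every vertex has at most two neighbors that are centers.
\end{theorem}

We prove two lemmas first. Given an ordering, an edge $xy$ \emph{jumps over} a vertex $c$ if $c$ lies strictly between $x$ and $y$.

\begin{lemma}\label{lem:jump}
Let $abcde$ be an induced path in a graph with an ordering $<$ of width at most $1$. Then $c$ lies between $b$ and $d$, and no edge jumps over $c$.
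\end{lemma}
\begin{proof}
Say that two edges \emph{overlap} if both left ends precede both right ends. In that case some cut separates the left ends from the right ends. The rows of the left ends are nonzero in this cut, and hence equal. So the left end of either edge is adjacent to the right end of the other.

Since $b$ is adjacent to neither $d$ nor $e$, the edges $bc$ and $de$ do not overlap. Thus one lies entirely before the other, and by reversing the ordering we may assume $b,c<d,e$. Likewise $ab$ and $cd$ do not overlap, and $b<d$ gives $a,b<c,d$. Hence $b<c<d$.

Suppose that $xy$ is an edge with $x<c<y$. It overlaps $cd$, so $xd$ is an edge. Then $xd$ overlaps $bc$, so $bd$ is an edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:detour}
Let $abcde$ be an induced path in a clean graph $G$. Then every path from $b$ to $d$ that avoids $c$ has length at least $6$.
\end{lemma}
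\begin{proof}
Let $P$ be a shortest such path. It is induced and has length at least $2$. If $P=bxd$, take an ordering of $G[\{a,b,c,d,e,x\}]$ of width at most $1$. As $c$ lies between $b$ and $d$, one of the edges $bx$ and $xd$ jumps over $c$, contrary to Lemma~\ref{lem:jump}.

Suppose that $P$ has length $3$, $4$, or $5$. Then $H:=G[V(P)\cup\{c\}]$ has at most seven vertices, so it has an ordering of width at most $1$. Let $x$ and $y$ be the first two vertices. Since $H$ has minimum degree at least $2$, both have a neighbor outside $\{x,y\}$. Hence they have the same neighbors in $H\setminus\{x,y\}$. A path on at least four vertices contains no such pair, so one of $x,y$ is $c$. The other is a vertex of $P$ that is equal or adjacent to each of $b$ and $d$. This is impossible, as $P$ is induced and has length at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
Suppose that a vertex $v$ is adjacent to three centers. For each of them choose an induced five-vertex path of which it is the middle vertex. Let $H$ be the subgraph induced by $v$ and these three paths.

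In any ordering of $H$, two of the three centers lie on the same side of $v$, and the edge from $v$ to the farther one jumps over the nearer one. By Lemma~\ref{lem:jump}, $H$ has no ordering of width at most $1$. Since $H$ is clean, it contains a long hole $C$.

Measure distances from $v$ in $H$. Every vertex has distance at most $3$, and only the six ends of the three paths can have distance $3$. So some vertex of $C$ has distance at most $2$. We can therefore choose consecutive vertices $b,c,d$ of $C$ such that $c$ has the largest distance on $C$ and $b$ has distance at most $2$. (If the largest distance is $3$, take an edge of $C$ that leaves the set of vertices at distance $3$.) Shortest paths from $v$ to $b$ and to $d$ avoid $c$, and their union contains a path from $b$ to $d$ of length at most $2+3=5$. Since five consecutive vertices of $C$ form an induced path, this contradicts Lemma~\ref{lem:detour}.
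\end{proof}

The two neighbors of a vertex along a long hole are centers, so the theorem has the following consequence.

\begin{corollary}\label{cor:stay}
If $C$ is a long hole in a clean graph, then every center with a neighbor on $C$ lies on $C$.
\end{corollary}

\section{An FPT algorithm for \LRWD}\label{sec:fpt}

The algorithm collects disjoint long holes until it either finishes or finds a small obstruction to branch on. It needs two subroutines.

\begin{lemma}\label{lem:find}
Let $G$ be a graph with $n$ vertices and $m$ edges.
\begin{enumerate}[(1)]
\item If $G$ contains an obstruction, then one can be found in time $\cO(n(n+m))$.
\item Given two distinct long holes $C$ and $D$ in $G$ with a common vertex, a small obstruction in $G$ can be found in time $\cO(n+m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Go through the vertices once, and delete the current vertex whenever the remaining graph would still have linear rankwidth at least $2$. What is left is an obstruction. This uses $n$ calls to Theorem~\ref{thm:test}.

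(2) Some edge $vw$ of $C$ has $v\in V(D)$ and $w\notin V(D)$. Consider the subgraph induced by the at most $13$ vertices within three steps of $v$ along $C$ or along $D$. In this subgraph, $w$ and the two neighbors of $v$ on $D$ are centers. By Theorem~\ref{thm:centers} it contains a small obstruction, which we find by exhaustive search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We maintain a family $\cC$ of pairwise disjoint long holes and a set $X$ consisting of one vertex from each. Both are initially empty.
\begin{enumerate}
\item If $\abs{X}>k$, answer \NO. Otherwise, if $X$ is a deletion set, return $X$.
\item Find an obstruction $C$ in $G\setminus X$. If $C$ is a long hole disjoint from all members of $\cC$, add $C$ to $\cC$, add one of its vertices to $X$, and go back to Step~1.
\item Otherwise $C$ is small, or it is a long hole that meets some $D\in\cC$. In the latter case $C\ne D$ because $D$ meets $X$, and Lemma~\ref{lem:find}(2) applies. Either way we obtain a small obstruction $F$. For each $u\in V(F)$, run the algorithm afresh on $(G\setminus u,k-1)$. If one of these calls returns a set, return that set together with $u$. If none does, answer \NO.
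\end{enumerate}
The answer \NO{} in Step~1 is correct because $G$ contains $\abs{X}$ disjoint obstructions; this includes the case $k=-1$. Step~3 is correct because every deletion set meets $F$.

At recursion depth $i\le k$ there are at most $7^i$ calls, and each performs Step~2 at most $k-i+1$ times. Calls at depth $k+1$ stop at once. Since $\sum_{i=0}^k 7^i(k-i+1)=\cO(7^k)$, the running time is $\cO(7^k\cdot n(n+m))$.
\end{proof}

\section{A polynomial kernel for \LRWD}\label{sec:kernel}

We now prove Theorem~\ref{thm:kernel}. We first pass to a graph with a set $U$ of $\cO(k^7)$ vertices such that every vertex has at most two neighbors outside $U$. We then reduce this graph to $\cO(\abs{U})$ vertices. If the parameter ever drops to zero or below, we decide the instance directly. Whenever the answer is known, we output an equivalent instance of constant size.

\subsection{Hitting small obstructions}

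List the small obstructions in $G$, and greedily choose a maximal family $\cP$ of them in which any two share at most one vertex.

\begin{RULE}\label{rule:buss}
If a vertex $v$ lies in more than $k$ members of $\cP$, replace $(G,k)$ by $(G\setminus v,k-1)$ and recompute $\cP$. If there is no such vertex and $\abs{\cP}>k^2$, answer \NO.
\end{RULE}

The rule is safe. The members containing $v$ are disjoint apart from $v$, so in the first case every deletion set of size at most $k$ contains $v$. In the second case, $k$ vertices meet at most $k^2$ members of $\cP$.

Assume that the rule no longer applies. Let $S$ be the union of the members of $\cP$, so that $\abs{S}\le 7k^2$, and let $Z$ be the set of centers of $G\setminus S$.

\begin{lemma}\label{lem:Z}
Every vertex $v$ of $G$ has at most two neighbors in $Z$.
\end{lemma}
\begin{proof}
By the maximality of $\cP$, every small obstruction in $G$ has at least two vertices in $S$. Hence $G\setminus(S\setminus\{v\})$ is clean. This graph contains $v$, and all vertices of $Z$ are centers of it. Now apply Theorem~\ref{thm:centers}.
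\end{proof}

\subsection{Marking vertices}

A subfamily $\cF'$ of a set family $\cF$ is \emph{$k$-representative} if every set of size at most $k$ that is disjoint from some member of $\cF$ is also disjoint from some member of $\cF'$. The next lemma is standard~\cite{Monien,FSV}. We include its proof, which is the sunflower argument of Erd\H{o}s and Rado~\cite{ER}.

\begin{lemma}\label{lem:rep}
Fix $d$. Given a family $\cF$ of sets of size at most $d$, a $k$-representative subfamily with at most $d!(k+1)^d$ members can be found in polynomial time.
\end{lemma}
\begin{proof}
If $\cF$ is empty, return it, and if $\emptyset\in\cF$, return $\{\emptyset\}$. This settles $d=0$, and we use induction on $d$. Choose a maximal collection of pairwise disjoint members of $\cF$. If it has more than $k$ members, return $k+1$ of them. Otherwise its union $Y$ has at most $dk$ elements and meets every member of $\cF$. For each $y\in Y$, apply the induction hypothesis to $\{F\setminus\{y\}: y\in F\in\cF\}$ and put $y$ back into the resulting sets. Together these form a $k$-representative subfamily with at most $dk\cdot(d-1)!(k+1)^{d-1}$ members.
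\end{proof}

Let $U$ consist of $S$ and of all vertices in the members of the following subfamilies, which we compute by Lemma~\ref{lem:rep}.
\begin{enumerate}[(1)]
\item A $k$-representative subfamily of the small obstructions in $G$.
\item For each $s\in S$, a $(k+1)$-representative subfamily of the five-element sets $V(P)\setminus\{s\}$, where $P$ ranges over the induced six-vertex paths of $G$ whose second vertex is $s$.
\end{enumerate}
Then $\abs{U}=\cO(k^7)+\abs{S}\cdot\cO(k^5)=\cO(k^7)$.

\begin{proposition}\label{prop:mark}
The instances $(G,k)$ and $(G[U\cup Z],k)$ are equivalent.
\end{proposition}
\begin{proof}
A deletion set of $G$ restricts to one of $G[U\cup Z]$. Conversely, let $X$ be a deletion set of $G[U\cup Z]$ with $\abs{X}\le k$. It meets every obstruction chosen in (1), so $G\setminus X$ is clean. It remains to show that every long hole $C$ in $G\setminus X$ lies inside $U\cup Z$, for then the choice of $X$ shows that there is none.

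Let $w\in V(C)\setminus S$. If no vertex of $S$ is within two steps of $w$ along $C$, then $w\in Z$. Otherwise, number the vertices $c_i$ of $C$ cyclically so that $s:=c_0\in S$ and $w\in\{c_1,c_2\}$. The induced path $c_{-1}sc_1c_2c_3c_4$ avoids $X\cup\{c_{-2}\}$. By (2), some induced path $q_{-1}sq_1q_2q_3q_4$ in $G[U]$ avoids this set as well. Both $q_1$ and $q_2$ are centers of the clean graph $G\setminus X$. Corollary~\ref{cor:stay} shows first that $q_1$ lies on $C$, and then that $q_2$ does. Since $C$ is induced and $q_2\ne c_{-2}$, we have $q_1=c_1$ and $q_2=c_2$. Hence $w\in U$.
\end{proof}

\subsection{Kernel size}

\begin{proposition}\label{prop:shrink}
Let $(G,k)$ be an instance, given with a set $U\subseteq V(G)$ such that every vertex has at most two neighbors outside $U$. Then an equivalent instance with at most $2^9\abs{U}$ vertices and no larger parameter can be computed in polynomial time.
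\end{proposition}
\begin{proof}
A component disjoint from $U$ is a path or a cycle. Delete it, and decrease $k$ by one if it is a cycle of length at least $5$. Now every component meets $U$.

Suppose that a vertex $v$ has distance $9$ from $U$, and let $w$ be a neighbor of $v$ at distance $8$. Let $G'$ arise by contracting $vw$ to a vertex $z$. Then $z$ has distance $8$ from $U$. Every component of $G'$ still meets $U$, and every vertex still has at most two neighbors outside $U$. We claim that $(G,k)$ and $(G',k)$ are equivalent.

In both graphs, the vertices at distance at least $2$ from $U$ have degree at most $2$. A connected subgraph on such vertices is a path, because a cycle would be a component disjoint from $U$. So an obstruction or an induced cycle that contains $v$, $w$, or $z$ also contains a vertex at distance at most $1$ from $U$. It therefore has at least eight vertices, and is a long hole.

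As $v$ and $w$ have degree at most $2$, it follows that the obstructions in $G$ containing $v$ or $w$ are exactly the induced cycles through the edge $vw$. Contraction maps them bijectively to the induced cycles through $z$, which are exactly the obstructions in $G'$ containing $z$. All other obstructions are the same in both graphs. Hence replacing $v$ and $w$ by $z$, or $z$ by $v$, turns a deletion set of one graph into a deletion set of the other that is no larger. This proves the claim.

Repeat the contraction until every vertex is within distance $8$ of $U$. At most $2^i\abs{U}$ vertices have distance exactly $i$ from $U$, so at most $2^9\abs{U}$ vertices remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Reduction Rule~\ref{rule:buss} exhaustively, and compute $S$, $Z$, and $U$. This takes polynomial time, since it only involves listing vertex sets of size at most seven and applying Lemma~\ref{lem:rep}. By Proposition~\ref{prop:mark} we may replace $G$ by $G[U\cup Z]$. By Lemma~\ref{lem:Z}, every vertex of this graph has at most two neighbors outside $U$. Proposition~\ref{prop:shrink} now gives an equivalent instance with at most $2^9\abs{U}=\cO(k^7)$ vertices.
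\end{proof}

\section{Concluding remarks}

The extra factor $n$ in Theorem~\ref{thm:fpt} comes only from Lemma~\ref{lem:find}(1). The recognition algorithm of Bui-Xuan, Kant\'e, and Limouzy~\cite{BKL} is stated with the additional property that it outputs an obstruction in linear time. Using it in place of that lemma gives running time $\cO(7^k(n+m))$.

Kant\'e, Kim, Kwon, and Paul~\cite{KKKP} also excluded running time $2^{o(k)}\cdot n^{\cO(1)}$ under the Exponential Time Hypothesis. Their short reduction from \textsc{Vertex Cover} does not use necklace graphs, and we have nothing to add to it.

In both of our theorems, the constant $7$ is the size of the largest obstruction that is not a cycle. For pathwidth $1$, refined branching and reduction rules give base $4.65$ and a quadratic kernel~\cite{CPPW}. It would be interesting to know whether comparable bounds hold for \LRWD.

\begin{thebibliography}{99}

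\bibitem{AbuKhzam}
F.~N. Abu-Khzam.
\newblock A kernelization algorithm for $d$-Hitting Set.
\newblock {\em J. Comput. Syst. Sci.}, 76(7):524--531, 2010.

\bibitem{AFP}
I.~Adler, A.~M. Farley, and A.~Proskurowski.
\newblock Obstructions for linear rank-width at most 1.
\newblock {\em Discrete Appl. Math.}, 168:3--13, 2014.

\bibitem{AMSZ}
A.~Agrawal, P.~Misra, S.~Saurabh, and M.~Zehavi.
\newblock Interval vertex deletion admits a polynomial kernel.
\newblock In {\em Proc. SODA 2019}, pages 1711--1730, 2019.

\bibitem{BKL}
B.-M. Bui-Xuan, M.~M. Kant\'e, and V.~Limouzy.
\newblock A note on graphs of linear rank-width 1.
\newblock arXiv:1306.1345, 2013.

\bibitem{BG}
J.~F. Buss and J.~Goldsmith.
\newblock Nondeterminism within P.
\newblock {\em SIAM J. Comput.}, 22(3):560--572, 1993.

\bibitem{CPPW}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, and J.~O. Wojtaszczyk.
\newblock An improved FPT algorithm and a quadratic kernel for pathwidth one vertex deletion.
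\newblock {\em Algorithmica}, 64(1):170--188, 2012.

\bibitem{EGK}
E.~Eiben, R.~Ganian, and O.~Kwon.
\newblock A single-exponential fixed-parameter algorithm for distance-hereditary vertex deletion.
\newblock {\em J. Comput. Syst. Sci.}, 97:121--146, 2018.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FSV}
F.~V. Fomin, S.~Saurabh, and Y.~Villanger.
\newblock A polynomial kernel for proper interval vertex deletion.
\newblock {\em SIAM J. Discrete Math.}, 27(4):1964--1976, 2013.

\bibitem{Ganian}
R.~Ganian.
\newblock Thread graphs, linear rank-width and their algorithmic applications.
\newblock In {\em Combinatorial Algorithms}, volume 6460 of {\em Lecture Notes in Comput. Sci.}, pages 38--42. Springer, 2011.

\bibitem{KKKP}
M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and C.~Paul.
\newblock An FPT algorithm and a polynomial kernel for linear rankwidth-1 vertex deletion.
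\newblock {\em Algorithmica}, 79(1):66--95, 2017. arXiv:1504.05905.

\bibitem{KanteKwon}
M.~M. Kant\'e and O.~Kwon.
\newblock Linear rank-width of distance-hereditary graphs II. Vertex-minor obstructions.
\newblock {\em European J. Combin.}, 74:110--139, 2018. arXiv:1508.04718.

\bibitem{KimKwon}
E.~J. Kim and O.~Kwon.
\newblock A polynomial kernel for distance-hereditary vertex deletion.
\newblock arXiv:1610.07229, 2016.

\bibitem{Monien}
B.~Monien.
\newblock How to find long paths efficiently.
\newblock {\em Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{Oum08}
S.~Oum.
\newblock Approximating rank-width and clique-width quickly.
\newblock {\em ACM Trans. Algorithms}, 5(1):Art.~10, 2008.

\bibitem{OS}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{PRV}
G.~Philip, V.~Raman, and Y.~Villanger.
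\newblock A quartic kernel for pathwidth-one vertex deletion.
\newblock In {\em Graph Theoretic Concepts in Computer Science}, volume 6410 of {\em Lecture Notes in Comput. Sci.}, pages 196--207. Springer, 2010.

\end{thebibliography}
\end{document}
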